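# On the regular soliton solutions of the Kaup–Kupershmidt equation and their stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the real localized reflectionless solutions of the Kaup–Kupershmidt equation (KKE). They consist of solitons and breathers. For every real Schwartz potential, the total number of solitons and breathers equals the number of bound states of a Schrödinger operator. We also count the real singularities of the two known types of dressing solutions, for arbitrary polarization vectors. Finally we prove that all multi-soliton and multi-breather solutions with distinct spectral parameters are orbitally stable in $H^1$, for Schwartz perturbations with bounded first moment. Kaup's soliton is stable, but not asymptotically stable.

## 1 Introduction

Kaup's study [1] of the cubic eigenvalue problem led to the equation

$$u_t+u_{xxxxx}+10uu_{xxx}+25u_xu_{xx}+20u^2u_x=0, \tag{1}$$

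where $u=3Q$ in his notation. It has the solitary wave

$$u=\frac{3k^2}{2}\,\frac{1+2\cosh y}{(2+\cosh y)^2},\qquad y=k(x-k^4t-x_0). \tag{2}$$

The Miura map $2u=-2q_x-q^2$ links (1) to a fifth order MKdV equation [2].

Collisions of the waves (2) were described by Parker [3]. Gram determinants for them go back to Loris [4] and to Musette and Verhoeven [5]. Recently Aktosun, Ercan and Unlu [6] derived a closed $N$-soliton formula by inverse scattering. Gerdjikov [7] used the dressing method to find two types of soliton solutions, which in general are not travelling waves. He left open the construction of regular solutions and the study of the generic ones.

Less is known about perturbations of these solutions. Long-time asymptotics were obtained in [8] for a Riemann–Hilbert problem without poles, and spectral stability of multi-solitons was studied in [9]. For the related Sawada–Kotera equation see [10]. We know of no nonlinear stability theorem for (1), even for the wave (2). There are two obstacles. The $L^2$ norm is not conserved. Also, the eigenvalue that carries the soliton is embedded in the continuous spectrum of the Lax operator, so a perturbation can destroy it.

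We overcome both by a counting theorem. The embedded eigenvalue survives as a resonance, which carries a breather. Eigenvalues and resonances together are counted by

$$n(u)=\text{the number of negative eigenvalues of }-\partial_x^2-u/2 .$$

Section 2 sets up the dressing in scalar form. Section 3 proves the counting theorem (Theorem 1). In Section 4 we decide which solutions of the two types in [7] are regular (Theorem 2) and classify the reflectionless potentials (Theorem 3). Section 5 contains the main result, orbital stability (Theorem 4). Its strategy of removing the solitons, controlling the remainder and restoring them comes from work on KdV, NLS and MKdV [11–14].

## 2 Preliminaries

### 2.1 The Lax representation

Primes denote $\partial=\partial_x$, $\omega=e^{2\pi i/3}$, and $\mathcal S$ is the space of real Schwartz functions. A *Schwartz solution* is a solution of (1) that is $C^1$ in $t$, on some interval containing $0$, with values in $\mathcal S$. Equation (1) is equivalent [1] to $L_t=PL-LP$, where

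$$L=\partial^3+2u\partial+u',\qquad P=9(L^{5/3})_+ .$$

Both operators are skew-symmetric. For a skew-symmetric differential operator $A$, let $[f,g]_A$ be the bilinear differential expression with $[f,g]_A'=gAf+fAg$. In particular,

$$[f,g]:=[f,g]_L=f''g-f'g'+fg''+2ufg .$$

We write $f\simeq ce^{\nu x}$ at one end of the line if $e^{-\nu x}f-c$ and all its derivatives decay there faster than any power. Let $u\in\mathcal S$ and $z\ne0$. By Levinson's asymptotic theorem, $Lf=zf$ has at each end a basis of solutions $\simeq e^{\nu x}$ with $\nu^3=z$.

### 2.2 The dressing in scalar form

We use the binary Darboux transformation of CKP type, cf. [4, 5]. Let $\psi$ be a column of linearly independent functions, $Z$ a constant matrix and $\Omega$ a symmetric matrix, with

$$L\psi=Z\psi,\qquad \Omega'=\psi\psi^T,\qquad Z\Omega+\Omega Z^T=[\psi,\psi^T]. \tag{3}$$

Where $\det\Omega\neq0$, put

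$$\tilde u=u+\tfrac32(\ln\det\Omega)'',\qquad \chi=\Omega^{-1}\psi .$$

**Lemma 1.**

1. $\tilde L\chi=-Z^T\chi$.
2. If $Lf=zf$ and $Z+z$ is invertible, then $\tilde f=f-\chi^T(Z+z)^{-1}[\psi,f]$ solves $\tilde L\tilde f=z\tilde f$.
3. If $u$ solves (1), $\psi_t=P\psi$ and $\Omega_t=[\psi,\psi^T]_P$, then $\tilde u$ solves (1).

*Proof.* The formal operator $W=1-\chi^T\partial^{-1}\psi$ has adjoint $W^*=1+\psi^T\partial^{-1}\chi$. The identity $\partial^{-1}\Omega'\partial^{-1}=\Omega\partial^{-1}-\partial^{-1}\Omega$ gives $W\psi^T\partial^{-1}=\chi^T\partial^{-1}\Omega$ and $WW^*=1$. For skew-symmetric $A$, integration by parts gives

$$(WAW^*)_-=(A\psi)^T\partial^{-1}\chi+\chi^T\partial^{-1}\big((A\psi)-[\psi,\psi^T]_A\chi\big)-\chi^T\partial^{-1}\psi(A\psi)^T\partial^{-1}\chi .$$

The right side equals $W\delta W^*$ for the variation $\delta\psi=A\psi$, $\delta\Omega=[\psi,\psi^T]_A$.

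For $A=L$ this variation is a change of basis, which leaves $W$ fixed. So $WLW^*$ is a skew-symmetric differential operator, and its coefficient of $\partial$ identifies it as $\tilde L$.

For $A=P$ we get $W(\partial_t-P)W^*=\partial_t-9(\tilde L^{5/3})_+$. This operator commutes with $\tilde L$, which proves 3.

The integral part of $\tilde LW=WL$ gives 1. Its differential part then gives $\tilde L(f-\chi^Tp)=Lf-\chi^T[\psi,f]+\chi^TZp$ whenever $p'=\psi f$. This proves 2. ∎

**Lemma 2.** Let $u\in\mathcal S$ and $Z=\operatorname{diag}(z_i)$. Suppose that at one end of the line the indices fall into two groups, with $z_i+z_k\ne0$ for $i,k$ in different groups, such that:

- in the first group $\psi_i\simeq d_ie^{\nu_ix}$ and $\Omega_{ik}\simeq d_id_ke^{(\nu_i+\nu_k)x}/(\nu_i+\nu_k)$, with $d_i\neq0$, distinct $\nu_i$ and $\nu_i+\nu_k\ne0$;
- in the second group $\psi_i$ decays exponentially, and the block of $\Omega$ has an invertible limit.

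Then $\tilde u\simeq0$ at that end. In the first group $\chi_i\simeq \tilde d_ie^{-\nu_ix}$ with $\tilde d_i\ne0$, and in the second $\chi_i\simeq0$. If $f\simeq e^{\nu x}$ in Lemma 1.2, then

$$\tilde f\simeq e^{\nu x}\prod_{\text{first group}}\frac{\nu-\nu_i}{\nu+\nu_i}.$$

*Proof.* Let $D$ be diagonal, with entries $d_ie^{\nu_ix}$ in the first group and $1$ in the second. The mixed entries of $\Omega$ are $[\psi_i,\psi_k]/(z_i+z_k)$. Hence $D^{-1}\Omega D^{-1}$ converges rapidly to an invertible block diagonal matrix, whose first block is the Cauchy matrix $\mathcal C=(1/(\nu_i+\nu_k))$. This gives $\tilde u\simeq0$ and the behaviour of $\chi$, with $\tilde d_i=h_i/d_i$ and $h=\mathcal C^{-1}(1,\dots,1)^T$.

The multiplier of $e^{\nu x}$ in $\tilde f$ is $1-\sum h_i/(\nu+\nu_i)$. It vanishes at every $\nu_k$, so it equals the stated product. The residues of that product show that $h_i\ne0$. ∎

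### 2.3 A substitute for the $L^2$ conservation law

Put $I(u)=\int u\,dx$ and $E(u)=\int(u'^2-\frac83u^3)\,dx$.

**Lemma 3.** Let $u\in\mathcal S$ and $M=|I(u)|+n(u)\|u\|_\infty^{1/2}$. With an absolute constant $C$,

$$\|u\|_2^2\le C\big(M^3+M^{1/2}|E|^{1/2}\big),\qquad \|u'\|_2^2\le C\big(M^5+|E|\big).$$

*Proof.* Let $V=-u/2$, and let $-k_j^2$ be the eigenvalues of $-\partial^2+V$. Then $\sum k_j\le M$. The Zakharov–Faddeev trace formulas [15] state that, for a nonnegative measure $dm(p)$,

$$\int V=\int dm-4\sum k_j,\qquad \int V^2=\int p^2dm+\tfrac{16}3\sum k_j^3,$$

$$\int(V'^2+2V^3)=\int p^4dm-\tfrac{64}5\sum k_j^5 .$$

Write $X=\|u\|_2^2$ and $Y=\|u'\|_2^2$. We have $|\int u^3|\le X^{5/4}Y^{1/4}\le\frac3{16}Y+CX^{5/3}$, so $Y\le2|E|+CX^{5/3}$. The Cauchy–Schwarz inequality for $dm$ now gives

$$X\le CM^3+CM^{1/2}\big(|E|+X^{5/3}+M^5\big)^{1/2}.$$

Young's inequality yields the bound on $X$, and then the bound on $Y$. ∎

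## 3 The Jost solutions and the discrete spectrum of the Lax operator

Let $u\in\mathcal S$ and define the sectors

$$\Gamma=\{\lambda\neq0:\ |\arg\lambda|<\pi/3\},\qquad \Sigma=\{\lambda\ne0:\ \pi/6\le\arg\lambda<\pi/3\}.$$

For $\lambda\in\bar\Gamma\setminus\{0\}$ there is a unique solution of $L\phi=\lambda^3\phi$ with $\phi\simeq e^{\lambda x}$ at $-\infty$; see [16] for the general theory. The vector $F=e^{-\lambda x}(\phi,\ \phi'/\lambda,\ (\phi''+u\phi)/\lambda^2)^T$ solves the Volterra equation

$$F(x)=(1,1,1)^T-\frac1\lambda\int_{-\infty}^xe^{\lambda(J-1)(x-y)}u(y)\,(0,F_1(y),F_2(y))^Tdy ,$$

where $JF=(F_2,F_3,F_1)^T$. The exponential in the kernel has norm at most $1$.

Let $\phi^+\simeq e^{-\lambda x}$ at $+\infty$ be the analogous solution of $L\phi^+=-\lambda^3\phi^+$. Define

$$a(\lambda)=\frac{[\phi,\phi^+]}{3\lambda^2}=1-\frac1{3\lambda}\int u\,(F_1+F_2)\,dx .$$

This function is analytic in $\Gamma$ and continuous in $\bar\Gamma\setminus\{0\}$. It satisfies $a(\bar\lambda)=\overline{a(\lambda)}$ and $a=1+O(1/\lambda)$. It depends continuously on $u$ in the $L^1$ norm, uniformly for $\lambda$ away from $0$.

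In $\Gamma$ we have $\phi\simeq ae^{\lambda x}$ at $+\infty$. On the ray $\lambda=ke^{i\pi/3}$ we have instead

$$\phi=a(\lambda)e^{\lambda x}+b(k)e^{\bar\lambda x}+o(e^{kx/2}),\qquad x\to+\infty .$$

We call $u$ *reflectionless* if $b\equiv0$.

For a Schwartz solution, $\phi_t-P\phi+9\lambda^5\phi$ solves the eigenvalue equation and is $o(e^{\lambda x})$ at $-\infty$, so it vanishes. Letting $x\to+\infty$ shows that $a$ does not depend on $t$.

We need two expansions, which are derived in the Appendix. The first is

$$\ln a=-\frac{2I}{3\lambda}-\frac{E}{27\lambda^5}+O(\lambda^{-6}),\qquad\lambda\to+\infty. \tag{4}$$

In particular $I$ and $E$ are conserved.

For the second, take the solutions $f_1,f_2$ of $f''+\frac u2f=0$ asymptotic to $1,x$ at $-\infty$, and the solutions $g_1,g_2$ asymptotic to $1,x$ at $+\infty$. Write $f_1=\alpha g_1+\beta g_2$ and $f_2=\alpha_1g_1+\beta_1g_2$, so that $\alpha\beta_1-\alpha_1\beta=1$. With $T=\alpha+\beta_1$,

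$$3\lambda^2a=2\beta^2+2\beta T\lambda+(T^2-1)\lambda^2+O(|\lambda|^3),\qquad\lambda\to0\text{ in }\bar\Gamma. \tag{5}$$

**Theorem 1.** For every $u\in\mathcal S$:

1. All zeros of $a$ in $\bar\Gamma\setminus\{0\}$ lie in $\Sigma$ or in its complex conjugate. In particular there are none on the boundary rays of $\Gamma$.
2. Counted with multiplicity, $a$ has exactly $n(u)$ zeros in $\Sigma$.

*Proof.* 1. We have

$$[\phi,\bar\phi](x)=2\operatorname{Re}(\lambda^3)\int_{-\infty}^x|\phi|^2dy. \tag{6}$$

If $|\arg\lambda|<\pi/6$, then $\operatorname{Re}\lambda^3>0$, while $\omega\lambda$ and $\bar\omega\lambda$ have negative real parts. At a zero of $a$, the function $\phi$ would decay at $+\infty$, contradicting (6). In particular $a(k)>0$ for $k>0$.

The Wronskian of two solutions of $Lf=zf$ solves $Lf=-zf$. For $\lambda=ke^{i\pi/3}$, comparison at $-\infty$ therefore gives $\phi\bar\phi'-\phi'\bar\phi=(\bar\lambda-\lambda)\phi(x,k)$. At $+\infty$ this becomes

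$$|a(ke^{i\pi/3})|^2=a(k)+|b(k)|^2>0. \tag{7}$$

2. Consider the potentials $su$, $0\le s\le1$. Let $\mathcal N(s)$ be the number of zeros of $a$ in $\Gamma$. We show that $\mathcal N(s)$ is finite and that $\mathcal N(s)-2n(su)$ is constant near each $s_0$. This suffices, because it vanishes at $s=0$.

By part 1 and the argument principle, zeros can enter or leave $\Gamma$ only through $\lambda=0$. By Sturm's theorem, $n$ is the number of zeros of $f_1$. These zeros are simple and can enter only from $x=+\infty$. There $f_1=g_1(\alpha+\beta g_2/g_1)$, with $g_1>0$ and $g_2/g_1$ increasing to infinity. Hence, if $\beta(s_0)\ne0$, both counts are constant near $s_0$.

Now let $\beta(s_0)=0$. At $s_0$ we have $T=\alpha+1/\alpha$. So near $s_0$ we have $T^2>3$ and $T\alpha>0$. The function $f_1$ gains one zero if $\beta T<0$, and none otherwise.

The roots of the quadratic polynomial in (5) are

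$$\lambda_\pm=\beta\,\frac{-T\pm i\sqrt{T^2-2}}{T^2-1}.$$

For $\beta\ne0$ they make an angle smaller than $\pi/4$ with the real axis, and they lie in $\Gamma$ exactly when $\beta T<0$. Thus the polynomial has modulus at least $c|\lambda|^2$ on the rays $\arg\lambda=\pm\pi/3$, with an absolute $c>0$. The same holds on a fixed small arc $|\lambda|=\varrho$, once $s$ is close to $s_0$.

For $\beta\neq0$, Rouché's theorem shows that $a$ has two zeros in $\Gamma\cap\{|\lambda|<\varrho\}$ if $\beta T<0$, and none if $\beta T>0$. For $\beta=0$ it has none, directly by (5). So $\mathcal N$ and $2n$ change by the same amount. ∎

**Remark 1.** Real smooth solutions $q$ of $2u=-2q'-q^2$ correspond to positive solutions $f=\exp\frac12\int q$ of $f''+\frac u2f=0$. These exist exactly when $n(u)=0$. Hence $u\in\mathcal S$ comes from a regular real MKdV field if and only if $a$ has no zeros.

## 4 The dressing method and the regular soliton solutions

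### 4.1 Singularities of the solitons of first and second type

Let $Z$ be a real $m\times m$ matrix whose eigenvalues satisfy $z_i+z_k\neq0$ for all $i,k$. Let $\psi$ be a real solution of $\psi'''=Z\psi$, $\psi_t=9\psi^{(5)}$, with linearly independent components. It is an exponential polynomial in $x$. No two of its exponents add up to zero, and so none is purely imaginary.

Let $\Omega$ be the primitive of $\psi\psi^T$ without constant term. The last condition in (3) and the condition on $\Omega_t$ both hold: in each case the two sides have the same $x$-derivative and no constant term. So $u=\frac32(\ln\det\Omega)''$ solves (1).

This is the scalar form of the dressing in [7]. A soliton of first type contributes one real function

$$\sum_{l=0}^2p_l\,e^{\theta(\omega^l\lambda_j)},\qquad \theta(\nu)=\nu x+9\nu^5t, \tag{8}$$

with $\lambda_j^3$ real. One of second type contributes the real and imaginary parts of (8), with $\lambda_j^3$ not real. The constants $p_l$ form the polarization vector. For $m=1$, the function $f=\psi'/\sqrt\Omega$ solves $f''+\frac u2f=0$. It gives $q=-\partial\ln(2\psi\psi''/\psi'^2-1)$, which is the one-soliton formula of [7].

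**Theorem 2.** Let $V_\pm=\{c\in\mathbb R^m:\ c^T\psi\to0\text{ as }x\to\pm\infty\}$. These spaces do not depend on $t$. At every time the number of real poles of $u$, each counted $\dim\ker\Omega$ times, is

$$m-\dim V_+-\dim V_- .$$

*Proof.* The time evolution preserves the set of exponents in $c^T\psi$, so $V_\pm$ are constant. The poles of $u$ are the zeros of the entire function $\det\Omega$.

On $V_+$ the quadratic form $\Omega=-\int_x^\infty\psi\psi^T$ is negative definite. On the unit sphere of a complement of $V_+$, the integral $\int_0^x(c^T\psi)^2$ increases to infinity, uniformly by compactness. Hence for $x\gg0$ the matrix $\Omega$ is invertible, with $\dim V_+$ negative eigenvalues. In the same way, for $x\ll0$ it is invertible, with $m-\dim V_-$ negative eigenvalues.

The ordered eigenvalues of $\Omega(x)$ are continuous and strictly increasing, because $\int_{x_1}^{x_2}\psi\psi^T>0$ for $x_1<x_2$. So exactly $m-\dim V_+-\dim V_-$ of them vanish, each once. ∎

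In particular, let the eigenvalues of $Z$ be distinct. Call a soliton *mixed* if the exponents actually present in (8) lie on both sides of the imaginary axis. Each mixed soliton of first type adds one pole, each mixed soliton of second type adds two, and the others add none. Thus the solution is regular if and only if no soliton is mixed. For generic polarizations, a solution with $N_1$ solitons of first type and $N_2$ of second type has $N_1+2N_2$ poles at all times.

### 4.2 Solitons and breathers

Let $\Lambda=(\lambda_1,\dots,\lambda_N)$ be distinct points of $\Sigma$. Put

$$z_j=\lambda_j^3,\qquad\mu_j=\bar\omega\lambda_j,\qquad\kappa_j=\lambda_j-\mu_j,\qquad\sigma_j=\sqrt{2\operatorname{Re}\mu_j}\ \ge0 .$$

Then $\operatorname{Im}z_j>0$, $\operatorname{Re}z_j\le0$, $\operatorname{Re}\kappa_j>0$ and $9(\lambda_j^5-\mu_j^5)=-\kappa_j^5$. We call $j$ a *soliton index* if $\sigma_j=0$, that is, if $\arg\lambda_j=\pi/6$, or equivalently $\operatorname{Re}z_j=0$. Otherwise $j$ is a *breather index*.

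For $\gamma_j\in\mathbb C\setminus\{0\}$ define

$$\xi_j=\gamma_je^{-\theta(\lambda_j)}+\sigma_je^{-\theta(\mu_j)},\qquad \xi=(\xi_1,\bar\xi_1,\dots,\xi_N,\bar\xi_N)^T,$$

$$U=\tfrac32(\ln\det G)'',\qquad G=\mathsf C+\int_x^\infty\xi\xi^\dagger dy. \tag{9}$$

Here $\mathsf C=\operatorname{diag}(c_1,c_1,\dots,c_N,c_N)$, with $c_j=1$ for soliton indices and $c_j=0$ for breather indices. Let $\mathcal M(\Lambda)$ be the set of all profiles $U(\cdot,0)$ as the $\gamma_j$ vary. Finally put

$$B(\lambda)=\prod_{j=1}^N\frac{(\lambda-\lambda_j)(\lambda-\bar\lambda_j)(\lambda+\mu_j)(\lambda+\bar\mu_j)}{(\lambda+\lambda_j)(\lambda+\bar\lambda_j)(\lambda-\mu_j)(\lambda-\bar\mu_j)} .$$

For a soliton index the factors containing $\mu_j$ cancel. In $\bar\Gamma$ the function $B$ has no poles, and its only zeros are $\lambda_j$ and $\bar\lambda_j$.

The next lemma removes prescribed zeros of $a$.

**Lemma 4.** Let $u\in\mathcal S$, and let $\Lambda$ consist of distinct zeros of $a$ in $\Sigma$. There is $r\in\mathcal S$ with the following properties.

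1. $a_u=B\,a_r$, and $r$ is reflectionless if and only if $u$ is. Moreover $n(r)=n(u)-N$ and
$$I(u)=I(r)+6\sum\operatorname{Re}\kappa_j,\qquad E(u)=E(r)-\tfrac{12}5\sum\operatorname{Re}\kappa_j^5. \tag{10}$$
2. We have
$$u=r+\tfrac32(\ln\det G)'',\qquad G=\mathsf C+\int_x^\infty\chi\chi^\dagger dy, \tag{11}$$
where $\chi=(\chi_1,\bar\chi_1,\dots)^T$ and $\mathsf C=\operatorname{diag}(c_1,c_1,\dots)$, with $c_j>0$ for soliton indices and $c_j=0$ otherwise.
3. $L_r\chi_j=-z_j\chi_j$, and $\chi_j$ decays at $+\infty$. Up to nonzero constant factors, $\chi_j\simeq e^{-\lambda_jx}$ at $-\infty$, and for breather indices $\chi_j\simeq e^{-\mu_jx}$ at $+\infty$.

*Proof.* Let $\phi_j=\phi(\cdot,\lambda_j)$. Since $a(\lambda_j)=0$, we have $\phi_j\simeq d_je^{\mu_jx}$ at $+\infty$. If $d_j=0$, then $\phi_j$ decays exponentially there.

For a breather index, (6) excludes such decay, so $d_j\ne0$. For a soliton index, (6) gives $0=[\phi_j,\bar\phi_j]=-3|\mu_jd_j|^2$, so $d_j=0$.

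Apply Lemma 1 with $\psi=(\phi_1,\bar\phi_1,\dots)^T$ and $\Omega=\int_{-\infty}^x\psi\psi^T$, and put $r=\tilde u$. Let $\Pi$ be the permutation matrix with $\bar\psi=\Pi\psi$. Then $\Omega\Pi$ is Hermitian and positive definite, so $r$ is real and smooth.

Lemma 2 applies at both ends. At $-\infty$ all indices are in the first group, with exponents $\lambda_j,\bar\lambda_j$. At $+\infty$ the breather indices form the first group, with exponents $\mu_j,\bar\mu_j$. The soliton block tends to $\operatorname{diag}(\|\phi_j\|_2^2)\,\Pi$, by orthogonality of eigenfunctions.

Hence $r\in\mathcal S$. Dividing the multiplier at $+\infty$ by the one at $-\infty$ gives $a_r=a_u/B$. It also shows that $b$ is multiplied by a nonzero factor. Theorem 1 and (4) give the rest of 1.

Part 3 follows from Lemmas 1 and 2. For part 2, note that $(\Omega^{-1})'=-\chi\chi^T$ and $\Omega^{-1}\to\mathsf C\Pi$ at $+\infty$, with $c_j=\|\phi_j\|_2^{-2}$ for soliton indices. Take $G=\Omega^{-1}\Pi$. ∎

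**Theorem 3.**

1. The function (9) is a real smooth solution of (1) on $\mathbb R^2$. For each $t$ it lies in $\mathcal S$, is reflectionless and has $a=B$.
2. Every $u\in\mathcal S$ is obtained by $n(u)$ regular dressings (11), each with $N=1$, from some $\hat u\in\mathcal S$ with $n(\hat u)=0$. It is reflectionless if and only if $\hat u=0$.
3. The reflectionless potentials whose zeros in $\Sigma$ are simple and form $\Lambda$ are exactly the elements of $\mathcal M(\Lambda)$.

*Proof.* 1. Clearly $G>0$. Take the zero background, $\psi=\xi$, $\Omega=-G\Pi$ and $Z=-\operatorname{diag}(z_1,\bar z_1,\dots)$. The hypotheses of Lemma 1 hold, because $z_j+\bar z_j=0$ whenever $c_j\ne0$. Now apply Lemma 2, with exponents $-\lambda_j,-\bar\lambda_j$ at $-\infty$ and with exponents $-\mu_j,-\bar\mu_j$ for the breather indices at $+\infty$.

2. Remove the zeros one at a time, using Theorem 1 and Lemma 4. It remains to show that a reflectionless potential with $n=0$ vanishes.

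For such a potential $\ln a$ is analytic in $\Gamma$. It is $O(1/\lambda)$ at infinity, and by (5) it grows at most logarithmically at $0$. For $0<\zeta<1$ put

$$\mathcal G(\zeta)=\int_0^\infty k^{\zeta-1}\ln a(k)\,dk .$$

Rotate the contour to the two boundary rays and use (7) with $b=0$. This gives $2\cos(\pi\zeta/3)\,\mathcal G=\mathcal G$, so $\mathcal G=0$. By (4), $(1-\zeta)\mathcal G(\zeta)\to-\frac23I$ as $\zeta\to1$. Thus $I=0$, and Lemma 3 with $M=0$ shows that the potential vanishes.

3. Remove all zeros at once. Then $r=0$ by the argument just given. After each $\chi_j$ is rescaled by a constant, (11) becomes (9). The converse is part 1. ∎

For $N=1$ put $s=\gamma e^{-\kappa x+\kappa^5t}$. Then $U=\frac32(\ln\tau)''$, with

$$\tau=\Big(1+2\sigma\operatorname{Re}\frac s{\lambda+\bar\mu}+\frac{|s|^2}{\lambda+\bar\lambda}\Big)^2-\Big|\frac{\sigma^2}{2\mu}+\frac{2\sigma s}{\lambda+\mu}+\frac{s^2}{2\lambda}\Big|^2>0. \tag{12}$$

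If $\sigma=0$ this is (2) with $k=\sqrt3|\lambda|$, and $\mathcal M(\lambda)$ consists of its translates.

If $\sigma>0$ it is a regular soliton of second type. It is time-periodic in the frame moving with velocity $\operatorname{Re}\kappa^5/\operatorname{Re}\kappa$. The coefficient of $s$ in $\tau$ is a nonzero multiple of $\sigma(\bar\mu-\mu)(\lambda-\bar\mu)\neq0$, and $\kappa^4$ is not real. So its tail is not a travelling wave, and the solution is a true breather.

## 5 The stability of the soliton solutions

**Theorem 4.** Let $\Lambda^0$ consist of $N$ distinct points of $\Sigma$, and let $U\in\mathcal M(\Lambda^0)$. For all $R,\varepsilon>0$ there is $\delta>0$ with the following property. If a Schwartz solution of (1) satisfies

$$\|u(0)-U\|_{H^1}<\delta,\qquad\int|x|\,|u(x,0)|\,dx\le R,$$

then $\operatorname{dist}_{H^1}\big(u(t),\mathcal M(\Lambda^0)\big)<\varepsilon$ throughout its interval of existence.

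The proof uses two estimates for the dressing (11). Put $K_{kl}=\chi^{(k)\dagger}G^{-1}\chi^{(l)}$. Since $G'=-\chi\chi^\dagger$,

$$u-r=-\tfrac32K_{00}',\qquad K_{kl}'=K_{k+1,l}+K_{k,l+1}+K_{k0}K_{0l}. \tag{13}$$

**Lemma 5.** If $N=1$ in Lemma 4, then $\|u\|_\infty\le C(\|r\|_\infty+|\lambda_1|^2)$ with an absolute constant $C$.

*Proof.* By scaling, assume $\|r\|_\infty+|\lambda_1|^2=1$. Let $f=c^\dagger\chi$ with $c\in\mathbb C^2$, and let $g=(L_r+\bar z_1)f$. Then $(L_r+z_1)g=0$. Hence $(f,f',f''+rf,g,g',g''+rg)$ solves a first order linear system with coefficients bounded by $1$. We claim that

$$|f(x)|^2+|f'(x)|^2\le C\int_x^{x+1}|f|^2dy .$$

Otherwise there is a sequence of such systems on $[0,1]$, with solutions that have unit initial vectors and with $f\to0$ in $L^2$. Along a subsequence the solutions converge uniformly and the coefficients converge weak-$*$. The limit is a nonzero solution of a system of the same form, with $f=0$. But $f=0$ forces the other five components to vanish in turn. This proves the claim.

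Now $K_{kk}=\sup_c|c^\dagger\chi^{(k)}|^2/c^\dagger Gc$ and $c^\dagger Gc\ge\int_x^{x+1}|f|^2$. So $K_{00}$ and $K_{11}$ are bounded, and hence so is $K_{01}$. Apply (13). ∎

The second estimate remains uniform when a soliton turns into a breather.

**Lemma 6.** Fix $\Lambda^0$. In Lemma 4 put $d=\|r\|_{H^1}+|\Lambda-\Lambda^0|^{1/2}$. If $d$ is small enough, then $\operatorname{dist}_{H^1}(u,\mathcal M(\Lambda^0))\le Cd$. The threshold and $C$ depend only on $\Lambda^0$.

*Proof.* Call a function *small* if its norm in $L^2\cap L^\infty$ is $O(d)$.

*1. The functions $\chi_j$.* The function $\exp\int(\nu+\rho)$ solves $L_rf=\nu^3f$ if

$$\rho''+3\nu\rho'+3\nu^2\rho+3\rho\rho'+3\nu\rho^2+\rho^3+2r(\nu+\rho)+r'=0. \tag{14}$$

Let $\nu^3=-z_j$. Since $z_j$ is not real, the three values of $\nu$ have distinct real parts. Therefore

$$\partial^2+3\nu\partial+3\nu^2=(\partial+\nu-\omega\nu)(\partial+\nu-\bar\omega\nu)$$

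is an isomorphism $H^2\to L^2$, uniformly for $\Lambda$ near $\Lambda^0$. The contraction principle gives a solution of (14) with $\|\rho\|_{H^2}=O(d)$. Thus $\rho$ and $\rho'$ are small.

The three resulting solutions have growth rates $\operatorname{Re}\nu$ at both ends, so they form a basis. By Lemma 4.3,

$$\chi_j=y_j+\sigma_jw_j,$$

where $y_j$ and $w_j$ are nonzero multiples of the solutions with $\nu=-\lambda_j$ and $\nu=-\mu_j$.

Put $\Delta_j=\mu_j^2-|\mu_j|^2+\bar\mu_j^2$. Then $\Delta_j\le-2|\mu_j|^2$ and $z_j+\bar z_j=\sigma_j^2\Delta_j$. With brackets taken for $L_r$, we have $[w_j,\bar w_j]=|w_j|^2(\Delta_j+\text{small})$. For a soliton index this bracket is constant, and we normalize $w_j$ by $[w_j,\bar w_j]=c_j\Delta_j$. Then for both kinds of index

$$c_j+\int_x^\infty|\sigma_jw_j|^2dy=\frac{[w_j,\bar w_j]}{\Delta_j}=|w_j|^2(1+\text{small}). \tag{15}$$

*2. The other terms of $G$.* Up to factors $\sigma_j$, each of them is $\int_x^\infty fg$, where $f,g$ are among the $y_j,\bar y_j,w_j,\bar w_j$. Denote their exponents by $-\nu$ and $-\tilde\nu$. We claim that

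$$\int_x^\infty fg\,dy=f(x)g(x)\Big(\frac1{\nu+\tilde\nu}+\text{small}\Big). \tag{16}$$

If one factor is some $y_j$ or $\bar y_j$, then $\operatorname{Re}(\nu+\tilde\nu)\ge2c>0$. The error is then bounded by

$$C\int_0^\infty e^{-ch}\int_x^{x+h}(|\rho|+|\tilde\rho|)\,dy\,dh ,$$

which is small. Otherwise both factors belong to breather indices and do not form the pair treated in (15). The integral then equals $[f,g]/(\nu^3+\tilde\nu^3)$. Up to conjugation the denominator is $z_i+z_k$, or $z_i+\bar z_k$ with $i\ne k$. It stays away from zero, and (16) follows.

*3. A compact set of states.* Let $p=(\lambda_j,\sigma_j)_{j\le N}$, and let $p^0$ correspond to $\Lambda^0$. Then $|p-p^0|=O(d)$. Collect the functions $\rho,\rho'$ and the remainders in (15) and (16) into a small vector $e(x)$.

Steps 1 and 2 express $G,\chi,\chi',\chi''$ at the point $x$ through $p$, $e(x)$ and the values $y_j(x),w_j(x)$. The $K_{kl}$ do not change when a pair $(y_j,w_j)$ is multiplied by a nonzero complex number. So by (13),

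$$(u-r,\ u'-r')(x)=\Phi\big(p,s(x),e(x)\big),\qquad s_j=y_j/w_j\in\mathbb{CP}^1,$$

for a fixed function $\Phi$.

At $e=0$ these expressions are those of the zero background, with $\chi_j=y_je^{-\lambda_jx}+\sigma_jw_je^{-\mu_jx}$ and with $c_j=|w_j|^2$ for soliton indices, evaluated at $x=0$. The corresponding $G$ is positive definite for every $s\in(\mathbb{CP}^1)^N$. Indeed, the nonzero components of $\chi$ are linearly independent, and $\chi_j=0$ implies $c_j>0$. By compactness, $\Phi$ is smooth for all $s$ and all $(p,e)$ near $(p^0,0)$. Here the $\sigma_j$ are treated as independent variables.

Call $s$ a *corner* if every $s_j$ is $0$ or $\infty$. On the zero background a corner does not move with $x$, so $K_{00}$ is constant. Hence $\Phi(p,s,0)=\Phi(p^0,s,0)=0$ at every corner.

*4. Comparison.* We have $s_j'/s_j=-\kappa_j^0+O(d)$ uniformly in $x$. So there is a point $x_j$ with $|s_j(x_j)|=1$. Put

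$$s_j^0(x)=s_j(x_j)e^{-\kappa_j^0(x-x_j)},\qquad \eta(x)=\sum_je^{-c|x-x_j|},$$

with $c>0$ small. Then $\Phi(p^0,s^0,0)=(U_1,U_1')$ for some $U_1\in\mathcal M(\Lambda^0)$.

In the spherical metric, $s(x)$ is within $Cd\,\eta(x)$ of $s^0(x)$, and $s^0(x)$ is within $C\eta(x)$ of a corner. The function $\Phi(p,\cdot,0)-\Phi(p^0,\cdot,0)$ vanishes at the corners and has Lipschitz constant $O(d)$. Therefore

$$|\Phi(p,s,e)-\Phi(p^0,s^0,0)|\le C|e(x)|+Cd\,\eta(x).$$

The right side has $L^2$ norm $O(d)$, wherever the points $x_j$ lie. Hence $\|u-U_1\|_{H^1}\le Cd$. ∎

*Proof of Theorem 4.* Take solutions $u_k$ that satisfy the moment bound, with $u_k(0)\to U$ in $H^1$. Take any times $t_k$ in their intervals of existence. It suffices to show that $\operatorname{dist}_{H^1}(u_k(t_k),\mathcal M(\Lambda^0))\to0$.

1. The moment bound and $L^2$ convergence imply $u_k(0)\to U$ in $L^1$. So the conserved quantities $I(u_k)$ and $E(u_k)$ tend to $I(U)$ and $E(U)$. Also $a_k\to a_U$ uniformly in $\bar\Gamma$ away from $0$.

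2. The bound $n\le1+\int|x|\,|V|\,dx$ for $-\partial^2+V$ on the line [17] and Theorem 1 show that $a_k$ has at most $1+R/2$ zeros in $\Sigma$. By Theorem 3.1 and Hurwitz's theorem, $N$ of them form a tuple $\Lambda^k\to\Lambda^0$, and all the others tend to $0$.

3. Remove $\Lambda^k$ from $u_k(t_k)$ by Lemma 4, obtaining $r_k$. Then remove the remaining zeros one at a time, obtaining $\hat r_k$ with $n(\hat r_k)=0$. By Theorem 3.1 and (4), $I(U)$ and $E(U)$ are given by (10) with $r=0$. Hence $I$ and $E$ tend to zero on both $r_k$ and $\hat r_k$.

4. Lemma 3 gives $\hat r_k\to0$ in $H^1$, and so in $L^\infty$. A bounded number of applications of Lemma 5 gives $r_k\to0$ in $L^\infty$. Since $n(r_k)$ is bounded, a second use of Lemma 3 gives $r_k\to0$ in $H^1$.

Lemma 6 now completes the proof. ∎

**Corollary.** The soliton (2) is orbitally stable modulo translations, in the sense of Theorem 4. It is not asymptotically stable, even for perturbations that are small in $\mathcal S$ and even in the sense of local convergence.

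*Proof.* The first claim is Theorem 4 with $N=1$.

For the second, fix $\gamma$ and $|\lambda|$ in (12), and let $\arg\lambda$ decrease to $\pi/6$. The polynomial $\tau$ in $s,\bar s$ is positive and has convergent coefficients. Its only term of top degree is a positive multiple of $|s|^4$, also in the limit. So at $t=0$ the breathers converge to the soliton in $\mathcal S$.

At every time, a breather is a translate of a member of the compact family $|\gamma|=1$ in $\mathcal M(\lambda)$. Any local limit of its translates is therefore zero or an element of $\mathcal M(\lambda)$. None of these is a wave (2), since their functions $a$ are different. ∎

## 6 Discussion and Conclusions

Theorems 2 and 3 answer the regularity question raised in [7]. Generic solitons of both types are singular at all times. The regular localized reflectionless solutions consist of Kaup solitons and breathers, and by Remark 1 no nonzero one comes from a regular real MKdV field. The solutions of [3, 5, 6] correspond to the edge $\arg\lambda_j=\pi/6$ of the sector $\Sigma$. Determinants of the type (9) are known in themselves. What is added here is the exact range of their parameters, the completeness of the list, the count in Theorem 1 and the nonlinear stability.

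Theorem 4 has two restrictions. The $\lambda_j$ must be distinct, and $\delta$ depends on the bound $R$ for the first moment. That bound is used only to obtain convergence in $L^1$ and to limit the number of small breathers created by the perturbation. We have not settled whether either restriction can be removed.

## Appendix. The expansions of $a(\lambda)$

**Large $\lambda$.** Write $\phi'/\phi=\lambda+\rho$, so that $\ln a=\int\rho\,dx$. For $u\in\mathcal S$, the function $e^{-\lambda x}\phi$ and its derivatives have asymptotic expansions in $1/\lambda$, uniformly in $x$ [16]. Substitute $\rho\sim\sum\rho_k\lambda^{-k}$ into (14), with $u,\lambda$ in place of $r,\nu$. This gives

$$\rho_1=-\tfrac23u,\qquad\rho_2=\tfrac13u',\qquad\rho_3=-\tfrac19u'',\qquad\rho_4=-\tfrac29uu' .$$

Modulo total derivatives, the next equation is

$$-3\rho_5\equiv6\rho_1\rho_3+3\rho_2^2+\rho_1^3+2u\rho_3\equiv\tfrac19\big(u'^2-\tfrac83u^3\big).$$

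This proves (4).

**Small $\lambda$.** Let $h'''=\lambda^3h$ with $h(0)=h'(0)=0$ and $h''(0)=1$. Then

$$\phi(x)=e^{\lambda x}-\int_{-\infty}^x\big(2h'(x-y)u(y)-h(x-y)u'(y)\big)\phi(y)\,dy .$$

On $x\ge0$, the function $e^{-\lambda x}h(x)$ is the convolution of $1$, $e^{(\omega-1)\lambda x}$ and $e^{(\bar\omega-1)\lambda x}$. So it and its derivatives in $x$ and $\lambda$ grow at most polynomially, uniformly for $\lambda\in\bar\Gamma$, $|\lambda|\le1$. Consequently $\phi$ and its $x$-derivatives have Taylor expansions at $\lambda=0$ in $\bar\Gamma$. These are uniform over the potentials $su$, $0\le s\le1$.

Since $h=x^2/2+O(\lambda^3)$, the first three Taylor coefficients of $\phi$ solve $Lf=0$. They are asymptotic to $1$, $x$ and $x^2/2$ at $-\infty$. Products of solutions of $f''+\frac u2f=0$ span the kernel of $L$. Hence

$$\phi=f_1^2+\lambda f_1f_2+\tfrac12\lambda^2f_2^2+O(\lambda^3),\qquad\phi^+=g_1^2-\lambda g_1g_2+\tfrac12\lambda^2g_2^2+O(\lambda^3).$$

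The brackets of these products are constant in $x$. Evaluating them at $+\infty$ gives

$$[\phi,\phi^+]=2\beta^2+2\beta(\alpha+\beta_1)\lambda+(\alpha^2+\beta_1^2+\alpha\beta_1+\alpha_1\beta)\lambda^2+O(\lambda^3).$$

Since $\alpha_1\beta=\alpha\beta_1-1$, this is (5).
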